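\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\Do}{\mathcal{D}^b_{\leq 1}}
\newcommand{\st}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Coh}{Coh}
\title{Flops and Categorical Entropy for Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

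\begin{abstract} We show that every birational automorphism $f$ of a
Calabi--Yau threefold is induced by an autoequivalence of the derived
category whose entropy is the logarithm of the largest dynamical degree
of $f$. No autoequivalence inducing $f$ has smaller entropy. For a
finitely generated abelian group of birational automorphisms, such lifts
can be chosen multiplicatively on a subgroup of finite index.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of an endofunctor of a triangulated category was introduced
by Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} as a
counterpart of topological entropy. The two notions agree in the most
basic geometric case. If $f$ is a surjective endomorphism of a smooth
complex projective variety, Kikuta and Takahashi \cite{KT} proved that
the entropy of $Lf^*$ is the topological entropy of $f$. By the theorems
of Gromov and Yomdin this is $\log \lambda(f)$, where $\lambda(f)$ is
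the largest dynamical degree of $f$. For a general autoequivalence the
entropy can exceed the value predicted by its action on cohomology, as
was shown by Fan \cite{Fan} and Ouchi \cite{Ouchi}.

It is natural to ask for a version of the Kikuta--Takahashi theorem for
birational maps, whose dynamical degrees are still defined \cite{DS}.
Calabi--Yau threefolds are the first case to consider. Many of them have
a finite automorphism group but carry birational automorphisms with
$\lambda(f) > 1$ (see \cite{Oguiso}, \cite{CO}). Such a map is a
composition of flops, so by Bridgeland's theorem \cite{Bridgeland} it
has a {\it lift}, by which we mean an autoequivalence $\Phi$ of $\D(X)$
with $\Phi(\st_x) \simeq \st_{f(x)}$ for all closed points $x$ in a
dense open set. However, each flop can be lifted in several ways and the
resulting functors do not send sheaves to sheaves. The iterates of a
lift may therefore produce long complexes whose size is invisible in
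$K$-theory.

In this paper we answer the question for all Calabi--Yau threefolds.
Writing $h_0$ for the categorical entropy, we prove that for every $f
\in \Bir(X)$
$$ \log \lambda(f) = \min \{ h_0(\Phi) : \Phi \hbox{ is a lift of } f \} $$
and, in particular, that the minimum is attained (Theorem
\ref{thm:main}). We also show that a finitely generated abelian subgroup
of $\Bir(X)$ has a subgroup of finite index which maps homomorphically
to $\Aut \D(X)$ by lifts of minimal entropy (Theorem \ref{thm:abelian}).
We do not know of an earlier result of this kind for birational maps of
threefolds which are not regular. Nothing is claimed in higher
dimensions, where the exceptional loci are no longer curves.

In section $2$ we attach a derived equivalence to every birational map
and every consistent choice of signs for the flopping curves, which we
call an orientation. These equivalences preserve a $t$-structure on
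complexes with one dimensional support. This is a variant of Toda's
continuation of stability conditions across flopping walls (\cite{Toda1},
\cite{Toda2}), and we prove the form that we need.

Section $3$ contains the entropy estimates. The lower bound holds for
every lift. The upper bound is proved when $f$ preserves an orientation,
and it rests on a bound for the degree of the image of a skyscraper
sheaf which is linear in the degree of the map. Some iterate of $f$
always preserves an orientation.

In section $4$ we pass from an iterate to $f$ itself. The obstruction is
a finite hyperplane arrangement on which $f$ acts with finite order. We
lift this symmetry by rotating its eigenvectors at widely separated
scales. This device comes from the theory of braid groups, where it was
used by Brou\'e and Michel \cite{BM} for regular elements; flags of
eigenspaces for arbitrary elements appear in the work of He and Nie
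\cite{HN}.

\section{Flop Functors and Orientations}
\subsection{Minimal models and flops}
We work over $\C$. A Calabi--Yau threefold will be a smooth projective
threefold $X$ with $K_X$ numerically trivial and $H^1(X, \st_X) = 0$. We
write $N^1$ and $N_1$ for the real vector spaces of divisors and curves
on $X$ modulo numerical equivalence, and $U \subset N^1$ for the
interior of the movable cone. A {\it model} is a Calabi--Yau threefold
$Y$ together with a birational map $\alpha : X \dashrightarrow Y$, taken
up to isomorphism. A flop will always mean the flop of an extremal ray.
We recall the following from \cite{Kaw1}, \cite{Kollar} and
\cite[\S\S 1--2]{Kaw2}.

\begin{thm}[Kawamata, Koll\'ar]\label{thm:mmp}
The flop of a model is a model, and any two models are joined by a
finite sequence of flops. In particular, strict transform identifies
their spaces of divisors with $N^1$. The ample cones of distinct models
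are disjoint and the nef cones cover $U$. Inside $U$ this covering is
locally finite and each nef cone is locally rational polyhedral, with
facets corresponding to extremal birational contractions.
\end{thm}

By duality, curve classes on any model lie in $N_1$. A rational class
$\omega \in U$ which is nef on $Y$ is big, so it defines a birational
contraction of $Y$ by the base point free theorem. This contraction is
small. Indeed, $\omega - \varepsilon A$ is movable for $A$ ample and
$\varepsilon$ small, so it cannot be negative on a family of curves
covering a divisor.

The group $\Bir(X)$ acts on $N^1$ by strict transform and on $N_1$ so as
to preserve the intersection pairing. It acts on models by $f (Y,
\alpha) = (Y, \alpha \circ f^{-1})$, so that the ample cone of $fY$ is
the image under $f$ of that of $Y$. The identity of the underlying
variety gives an equivalence $\iota_f : \D(Y) \to \D(fY)$.

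Let $g : Y \to Z$ be a small contraction and let $\N_g$ be the category
of sheaves $E$ with $Rg_* E = 0$. There are two torsion pairs on $\Coh
(Y)$,
\begin{align*}
\T_0 &= \{ E : R^1 g_* E = 0 \}, \\
\F_0 &= \{ E : g_* E = 0, \ \Hom(\N_g, E) = 0 \}, \\
\T_{-1} &= \{ E : R^1 g_* E = 0, \ \Hom(E, \N_g) = 0 \}, \\
\F_{-1} &= \{ E : g_* E = 0 \}.
\end{align*}
The abelian category ${}^p\Per(Y/Z)$ consists of the complexes with
$\cH^0 \in \T_p$, $\cH^{-1} \in \F_p$ and no other cohomology sheaves.
The next theorem is proved in \cite{Bridgeland} and \cite{Chen}; see
also \cite{VdB}.

\begin{thm}[Bridgeland, Chen]\label{thm:flop}
Let $g : Y \to Z$ be a flopping contraction with flop $g^+ : Y^+ \to Z$.
The structure sheaf of $Y \times_Z Y^+$ is the kernel of an equivalence
$\Psi : \D(Y) \to \D(Y^+)$. It satisfies $Rg^+_* \circ \Psi \simeq Rg_*$
and takes ${}^0\Per(Y/Z)$ onto ${}^{-1}\Per(Y^+/Z)$.
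\end{thm}

Thus there are two {\it flop functors} from $\D(Y)$ to $\D(Y^+)$, namely
$\Psi$ and the inverse of the equivalence attached to the reverse flop.
We call the first positive and the second negative.

Let $\Do(Y)$ be the category of complexes whose support has dimension at
most one. An object $E$ of this category has a curve class $[E] \in
N_1$, and there are exact sequences
\begin{equation}\label{eq:split}
0 \to H^1(Y, \cH^{i-1} E) \to H^i(Y, E) \to H^0(Y, \cH^i E) \to 0 .
\end{equation}

\begin{lem}\label{lem:basic}
Let $\Phi : \D(Y) \to \D(Y')$ be a composition of flop functors. Outside
finitely many curves, $\Phi$ agrees with the birational identification
of $Y$ and $Y'$. It commutes with $R\Gamma$ and sends $\st_Y$ to
$\st_{Y'}$. It takes $\Do(Y)$ onto $\Do(Y')$ and preserves curve classes.
\end{lem}
\begin{proof} The first assertion follows from the form of the kernel
and implies that $\Do$ is preserved. Compatibility with $R\Gamma$
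follows from compatibility with $Rg_*$, and then $\Phi \st_Y \simeq
\st_{Y'}$ by the Yoneda lemma. If $L$ is a line bundle on $Y'$, then
$\Phi^{-1} L$ has rank one and its first Chern class is the strict
transform of $L$. So for $E \in \Do(Y)$ the Riemann--Roch formula gives
$$\chi(\Phi E) - L \cdot [\Phi E] = \chi(L, \Phi E) = \chi(\Phi^{-1} L,
E) = \chi(E) - L \cdot [E] ,$$
and hence $[\Phi E] = [E]$.
\end{proof}

\subsection{Complexes with one dimensional support}
Order $\R^2$ lexicographically. For $B \in N^1$ and $E \in \Do(Y)$ put
$$\theta_B(E) = (\chi(E), - B \cdot [E]) \in \R^2 .$$
Among sheaves of dimension at most one, let $\T_B$ consist of those
whose non-zero quotients all have $\theta_B > 0$, and let $\F_B$ consist
of those whose subsheaves all have $\theta_B \leq 0$.

These form a torsion pair. Clearly $\Hom(\T_B, \F_B) = 0$. The
subsheaves of a given sheaf $E$ have $\chi \leq h^0(E)$ and only
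finitely many curve classes, so $\theta_B$ attains a maximum on them. A
descending chain of subsheaves attaining the maximum has constant $\chi$
and eventually constant class, so it stabilizes. If $E'$ is a minimal
such subsheaf, then $E' \in \T_B$ and $E / E' \in \F_B$.

We let $\A_B(Y) \subset \Do(Y)$ be the tilted heart, whose objects have
$\cH^0 \in \T_B$, $\cH^{-1} \in \F_B$ and no other cohomology sheaves.
Observe that non-zero sheaves in $\F_B$ are pure of dimension one and
that $\cH^{-1}$ is left exact on $\A_B(Y)$.

\begin{prop}\label{prop:heart}
In the situation of Theorem \ref{thm:flop}, suppose $B$ is positive on
the curves contracted by $g^+$. Then $\Psi(\A_B(Y)) = \A_B(Y^+)$.
\end{prop}
\begin{proof} Take $p = 0$ on $Y$ and $p = -1$ on $Y^+$. We first check
that $\theta_B(E) < 0$ for every non-zero $E \in \F_p$. Such a sheaf is
supported on the contracted curves and has no sections. Thus $\chi(E)
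\leq 0$, with equality only if its derived pushforward to $Z$ vanishes.
On $Y$ equality is excluded by the definition of $\F_0$, while on $Y^+$
we have $B \cdot [E] > 0$. This proves the claim. As $\F_p$ is closed
under subsheaves, we obtain $\F_p \subset \F_B$ and therefore $\T_B
\subset \T_p$.

On either variety let $\cP = {}^p\Per \cap \Do$ and put
$$\cU = \{ E \in \cP : \cH^0 E \in \T_B \}, \qquad \cV = \T_p \cap \F_B .$$
Any $E \in \cP$ maps onto the $\F_B$-part of $\cH^0 E$ with kernel in
$\cU$, so $(\cU, \cV)$ is a torsion pair on $\cP$. We have $\theta_B >
0$ on non-zero objects of $\cU$ and $\theta_B \leq 0$ on $\cV$. It
follows that $\cU$ consists exactly of the objects whose non-zero
quotients in $\cP$ all have $\theta_B > 0$. Since $\Psi$ identifies the
two categories $\cP$ and preserves $\theta_B$, it identifies the two
torsion pairs.

Finally, a sheaf in $\F_B$ is an extension of a sheaf in $\F_p$ by a
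sheaf in $\cV$. So on both sides $\A_B$ is the extension closure of
$\cU$ and $\cV[1]$.
\end{proof}

\subsection{Orientations}
A {\it flopping class} is the class $\gamma \in N_1$ of an irreducible
curve contracted by a flopping contraction of some model. Its {\it wall}
is the hyperplane $\gamma^\perp \subset N^1$. The classes on the two
sides of a flop are negative multiples of each other.

\begin{defn} An orientation is a function $s$ from the flopping classes
to $\{\pm 1\}$ such that, for every finite set of flopping classes,
there is a $B \in N^1$ with $s(\gamma) \, B \cdot \gamma > 0$ for all
$\gamma$ in that set.
\end{defn}

Given a sequence of flops from $Y$ to $Y'$, we use the positive functor
for a flop if $s = 1$ on the curves it creates, and the negative functor
otherwise. Call the composition
$$\Phi_s^{Y \to Y'} : \D(Y) \to \D(Y') .$$
If $B$ has the same signs as $s$ on the classes which occur, then by
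Proposition \ref{prop:heart} this functor takes $\A_B(Y)$ onto
$\A_B(Y')$.

\begin{prop}\label{prop:path}
Up to isomorphism, $\Phi_s^{Y \to Y'}$ does not depend on the sequence
of flops. \end{prop}
\begin{proof} Reversing a sequence inverts the functor, so it suffices
to show that a closed sequence starting at $Y$ gives the identity. Let
$\Phi$ be its functor, choose $B$ as above and put $E = \Phi \st_x$.
Every subobject of $\st_x$ in $\A_B(Y)$ is a sheaf, so its class is
effective or zero. By Lemma \ref{lem:basic} the same holds for the
classes of subobjects of $E$. Applying this to $(\cH^{-1} E)[1]$ shows
that $\cH^{-1} E = 0$. Thus $E$ is a sheaf with $[E] = 0$ and $\chi(E) =
1$, that is, the structure sheaf of a point. By
\cite[Corollary 5.23]{Huybrechts}, $\Phi$ is an automorphism of $Y$
followed by tensoring with a line bundle. Both are trivial by Lemma
\ref{lem:basic}.
\end{proof}

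\begin{prop}\label{prop:walls}
The walls form a locally finite arrangement in $U$ whose chambers are
the ample cones of the models. Adjacent chambers are related by a flop.
\end{prop}
\begin{proof} We first show that no wall meets an ample cone. Let $C
\simeq \mathbb{P}^1$ be a flopping curve on $Y$ and let $Y'$ be any
model. Fix a sequence of flops from $Y$ to $Y'$ and an ample class $B$
on $Y'$ which is non-zero on the classes that occur. Let $\Phi$ be the
composition of flop functors determined by the signs of $B$.

The sheaf $\st_C(-1)$ lies in $\T_B$ or in $\F_B$, so a shift $E$ of
$\Phi \st_C(-1)$ lies in $\A_B(Y')$. As $R\Gamma(E) = 0$, equation
(\ref{eq:split}) gives $\chi(\cH^0 E) = 0$. Then $\theta_B(\cH^0 E) \leq
0$, which forces $\cH^0 E = 0$. Hence $\pm [C]$ is the class of the
non-zero pure sheaf $\cH^{-1} E$ on $Y'$, and no ample class of $Y'$
vanishes on it.

Conversely, by Theorem \ref{thm:mmp} a point of $U$ outside the ample
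cones lies on a facet of a nef cone. The corresponding contraction is
small, so this facet lies in a wall and the nef cone of the flop lies on
its other side. Finally, a wall meeting a small open subset of $U$ must
contain one of the finitely many facets which meet that subset. This
gives local finiteness.
\end{proof}

In particular, the ample classes of a model $Y$ define an orientation
$s_Y$. A general segment between two ample cones gives a sequence of
flops, so $\Phi_s^{Y \to Y'}$ depends only on the values of $s$ on the
finitely many walls separating $Y$ from $Y'$.

The group $\Bir(X)$ acts on orientations by $(fs)(\gamma) = s(f^{-1}
\gamma)$, and by construction
\begin{equation}\label{eq:equiv}
\iota_f \circ \Phi_s^{Y \to Y'} \simeq \Phi_{fs}^{fY \to fY'} \circ
\iota_f .
\end{equation}
For $f$ in the stabilizer of $s$ we define
$$\Phi_{f, s} = \Phi_s^{fX \to X} \circ \iota_f \in \Aut \D(X) .$$
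This is a lift of $f$. By (\ref{eq:equiv}) and Proposition
\ref{prop:path}, the map $f \mapsto \Phi_{f, s}$ is a homomorphism on
the stabilizer.

\section{The Entropy of a Lift}
\subsection{Entropy and dynamical degrees}
Fix a very ample line bundle $A$ on $X$. As $f \in \Bir(X)$ is an
isomorphism in codimension one, its two non-trivial dynamical degrees
are
$$\lambda_1(f) = \lim_{k \to \infty} (A^2 \cdot f^{-k} A)^{1/k}, \qquad
\lambda_2(f) = \lim_{k \to \infty} (A^2 \cdot f^{k} A)^{1/k} .$$
The pseudoeffective cone is preserved by $f$ and contains $A$ in its
interior, and $A^2$ is positive on its non-zero elements. So these
numbers are the spectral radii of $f^{-1}$ and $f$ on $N^1$. We put
$\lambda(f) = \max(\lambda_1(f), \lambda_2(f)) \geq 1$.

The bundle $G = \oplus_{j = 0}^3 A^{-j}$ is a split generator of $\D(X)$
\cite{Orlov}. For $t \in \R$ and $E \in \D(X)$ let
$$|E|_t = \sum_i e^{-it} \dim \Hom(G, E[i]) .$$
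Then $|E[1]|_t = e^t |E|_t$, and $|E|_t \leq |E'|_t + |E''|_t$ for a
distinguished triangle $E' \to E \to E''$. By \cite[Theorem 2.6]{DHKK},
the entropy of an autoequivalence $\Phi$ is
$$h_t(\Phi) = \lim_{k \to \infty} \frac{1}{k} \log |\Phi^k G|_t .$$
This formula shows that $h_t(\Phi)$ is convex in $t$. We will also use
the following standard properties from \cite[\S 2]{DHKK}. Entropy is
invariant under conjugation by equivalences, $h_t(\Phi^p) = p \,
h_t(\Phi)$ for $p > 0$, and $h_t(\Phi \Phi') \leq h_t(\Phi) +
h_t(\Phi')$ when $\Phi$ and $\Phi'$ commute.

\begin{prop}\label{prop:lower}
Every lift $\Phi$ of $f$ satisfies $h_0(\Phi) \geq \log \lambda(f)$.
\end{prop}
\begin{proof} Fix $k > 0$ and a general surface $S \in |A|$. For $y$ in
a dense open set independent of $S$ we have $\Hom^\bullet(\st_y, \Phi^k
\st_S) = \Hom^\bullet(\st_{f^{-k}(y)}, \st_S)$. So the support of
$\Phi^k \st_S$ is a proper closed subset containing the strict transform
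of $S$ under $f^k$. A general intersection $C$ of two members of $|A|$
meets this support in a finite set of at least $A^2 \cdot f^k A$ points.
Each of them contributes to $\Hom^\bullet(\st_C, \Phi^k \st_S)$. The
Koszul resolutions of $\st_C$ and $\st_S$ are built from four and two
summands of $G$, so
$$A^2 \cdot f^k A \leq \dim \Hom^\bullet(\st_C, \Phi^k \st_S) \leq 8 \,
|\Phi^k G|_0 .$$
The same argument applied to $\Hom^\bullet(\Phi^{-k} \st_S, \st_C)$
bounds $A^2 \cdot f^{-k} A$ by the same quantity.
\end{proof}

\subsection{The image of a point}
The image of $\st_x$ under $\Phi_s^{Y \to Y'}$ has at most two
cohomology sheaves. Their curve classes cancel, so $K$-theory gives no
information on their size. The following proposition supplies it.

\begin{prop}\label{prop:point}
Let $H$ and $H'$ be very ample on the models $Y$ and $Y'$, let $L$ be
the strict transform of $H'$ on $Y$ and put $d = H^2 \cdot L$. For every
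orientation $s$ and every closed point $x \in Y$, the object $E =
\Phi_s^{Y \to Y'} \st_x$ satisfies
$$H' \cdot [\cH^{-1} E] \leq d + 1 .$$
\end{prop}
\begin{proof} Write $\Phi = \Phi_s^{Y \to Y'}$. The complex $E$ lies in
some $\A_B(Y')$ and $R\Gamma(E) = \C$. By (\ref{eq:split}) we have
$H^1(\cH^0 E) = 0$ and $\chi(\cH^{-1} E) \geq -1$. Since $H'$ is
globally generated and $\cH^0 E$ has dimension at most one, we also have
$H^1(\cH^0 E \otimes H') = 0$. Thus $R\Gamma(E \otimes H')$ lies in
degrees $-1$ and $0$, and its dimension in degree $-1$ is
$$r = h^0(\cH^{-1} E \otimes H') \geq H' \cdot [\cH^{-1} E] - 1 .$$
It remains to show that $r \leq d$.

Let $F$ be the derived dual of $\Phi^{-1}(H'^{-1})$. Outside finitely
many curves $F$ is isomorphic to $L$. Its derived fiber at $x$ is
$$R\Hom(\Phi^{-1}(H'^{-1}), \st_x) = R\Gamma(E \otimes H') .$$
So near $x$ it is represented by a complex $\st^r \to \st^{r+1}$ in
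degrees $-1$ and $0$ whose matrix has entries in $\mathfrak{m}_x$ and
has rank $r$ outside a set of codimension two. By the Hilbert--Burch
theorem \cite[Theorem 20.15]{Eisenbud}, this complex resolves the ideal
of its $r \times r$ minors, which is contained in $\mathfrak{m}_x^r$.

This applies at every point, so $F \simeq I \otimes L$ for an ideal
sheaf $I$ whose zero locus has codimension at least two. Isomorphic
ideals with this property are equal, so $I_x \subset \mathfrak{m}_x^r$.
On the other hand
$$H^0(Y, F) = \Hom(\Phi^{-1}(H'^{-1}), \st_Y) = \Hom(H'^{-1}, \st_{Y'})
\not= 0 .$$
A non-zero section defines a divisor in $|L|$ with multiplicity at least
$r$ at $x$. This multiplicity is at most the degree $d$ of the divisor.
\end{proof}

\subsection{Invariant orientations}
We can now compute the entropy of the lifts defined in section $2$.

\begin{thm}\label{thm:invariant}
If $f \in \Bir(X)$ preserves an orientation $s$, then $h_t(\Phi_{f, s})
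= \log \lambda(f)$ for every $t \in \R$.
\end{thm}
\begin{proof} Put $\Phi = \Phi_{f, s}$. A convex function on $\R$ which
is bounded above is constant. So by Proposition \ref{prop:lower} it
suffices to prove $h_t(\Phi) \leq \log \lambda(f)$ for all $t$. Fix $t$
and real numbers $\nu > \mu > \lambda(f)$.
\\[6pt]
{\it Step 1}: For every $E \in \Do(X)$ we have $|\Phi^k E|_t =
O(\mu^k)$.
\\[6pt]
The objects with this property form a triangulated subcategory. Consider
the sheaves $N = \pi_* M$, where $\pi$ is the normalization of an
integral curve in $X$ and $M$ is a line bundle with $\chi(M) > 0$. Every
$\st_x$ is the cokernel of an inclusion between two such sheaves, so
they generate $\Do(X)$. We may therefore take $E = N$.

Choose an effective divisor $D$ with $\chi(M(-D)) < 0$ and put $N' =
\pi_* M(-D)$. For every $B$ we have $N \in \T_B$ and $N' \in \F_B$.
Hence
$$0 \to N \to N / N' \to N'[1] \to 0$$
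is exact in $\A_B(X)$, and its middle term is a sheaf of length $\deg
D$. Now $\Phi^k = \Phi_s^{f^k X \to X} \circ \iota_{f^k}$ is an exact
equivalence between two hearts of this form. As $\cH^{-1}$ is left
exact, Proposition \ref{prop:point} gives
$$A \cdot [\cH^{-1} \Phi^k N] \leq (A^2 \cdot f^{-k} A + 1) \deg D =
O(\mu^k) .$$
Since $[\Phi^k N] = f^k [N]$, we also get $A \cdot [\cH^0 \Phi^k N] =
O(\mu^k)$.

If $K$ is a sheaf of dimension at most one, a general section of $A^j$
gives an injection $K \to K \otimes A^j$ whose cokernel has length $j A
\cdot [K]$. Combining this with (\ref{eq:split}) and $R\Gamma(\Phi^k N)
= R\Gamma(N)$, we find for $0 \leq j \leq 3$
$$\dim H^\bullet(\Phi^k N \otimes A^j) \leq \dim H^\bullet(N) + j A
\cdot ([\cH^{-1} \Phi^k N] + [\cH^0 \Phi^k N]) .$$
This cohomology lies in degrees $-1$, $0$ and $1$, so $|\Phi^k N|_t =
O(\mu^k)$.
\\[6pt]
{\it Step 2}: For every line bundle $L$ we have $|\Phi^k L|_t =
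O(\nu^k)$.
\\[6pt]
If two objects $E$ and $E'$ are isomorphic outside a closed set of
dimension at most one, they are joined by a roof of morphisms with cones
in $\Do(X)$. So Step 1 gives
\begin{equation}\label{eq:roof}
|\Phi^k E|_t \leq |\Phi^k E'|_t + O(\mu^k) .
\end{equation}
The group $\Pic(X)$ is finitely generated. Choose smooth very ample
surfaces $S_1, \ldots, S_m$ which generate it and put $u_k = \max_j
|\Phi^k \st_{S_j}|_t$. A line bundle $L = \st(\sum a_j S_j)$ is reached
from $\st_X$ through $\sum |a_j|$ sequences of the form $0 \to L'(-S_j)
\to L' \to L'|_{S_j} \to 0$. Each $L'|_{S_j}$ is isomorphic to
$\st_{S_j}$ outside a curve, and $\Phi \st_X = \st_X$. Thus
\begin{equation}\label{eq:line}
|\Phi^k L|_t \leq e^{|t|} \Big( \sum_j |a_j| \Big) u_k + O(\mu^k) ,
\end{equation}
where the implied constant depends on $L$ but not on $k$.

There is a constant $c$ such that, for all $i$ and $n > 0$, the class
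$f^n S_i \in \Pic(X)$ can be written as $\sum a_j S_j$ with $\sum |a_j|
\leq c \mu^n$. Fix $n$ with $c \, e^{2|t|} \mu^n \leq \nu^n$. The object
$\Phi^n \st_{S_i}$ is the cone of a morphism $\Phi^n \st(-S_i) \to
\st_X$, and $\Phi^n \st(-S_i)$ is isomorphic to $\st(- f^n S_i)$ outside
finitely many curves. From (\ref{eq:roof}) and (\ref{eq:line}) we obtain
$$u_{k + n} \leq \nu^n u_k + O(\mu^k) .$$
As $\mu < \nu$, this gives $u_k = O(\nu^k)$, and Step 2 follows from
(\ref{eq:line}).

Applying Step 2 to the summands of $G$ yields $h_t(\Phi) \leq \log \nu$.
Letting $\nu$ tend to $\lambda(f)$ completes the proof.
\end{proof}

Invariant orientations are obtained by pushing an ample cone out to
infinity, as is usual for groups acting on spaces with walls. We note
that $f$ preserves a lattice in $N_1$. So if the wall $\gamma^\perp$ is
periodic under $f$, then so is the class $\gamma$.

\begin{thm}\label{thm:abelian}
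Let $\Gamma \subset \Bir(X)$ be a finitely generated abelian group.
There are a subgroup $\Gamma'$ of finite index and a homomorphism $f
\mapsto \Phi_f$ from $\Gamma'$ to $\Aut \D(X)$ such that $\Phi_f$ is a
lift of $f$ and $h_t(\Phi_f) = \log \lambda(f)$ for all $t$.
\end{thm}
\begin{proof} By Theorem \ref{thm:invariant} it suffices to find an
orientation fixed by a subgroup of finite index. Call $s$ tame if $s$
and $f's$ differ on only finitely many walls for each $f' \in \Gamma$.
By Proposition \ref{prop:walls}, $s_X$ is tame.

Let $s$ be tame, let $f \in \Gamma$ and let $\Sigma$ be the set of walls
on which $s$ and $fs$ differ. Choose $p > 0$ so that $f^p$ fixes the
classes of all $f$-periodic walls in $\Sigma$. The values $(f^n
s)(\gamma)$ and $(f^{n+1} s)(\gamma)$ differ only if $f^{-n}
\gamma^\perp \in \Sigma$. Either this happens for finitely many $n$, or
$f^p \gamma = \gamma$. So $s' = \lim_{n \to \infty} f^{pn} s$ exists
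pointwise, and it is fixed by $f^p$.

The limit $s'$ is an orientation, since this is a condition on finite
sets of classes. As $\Gamma$ is abelian, $s'$ is fixed by every element
of $\Gamma$ which fixes $s$. For the same reason $s'$ and $f's'$ differ
on no more walls than $s$ and $f's$ do, so $s'$ is tame. We apply this
construction to each generator of $\Gamma$ in turn.
\end{proof}

{\it Note}: A given $f$ need not preserve an orientation. For example,
it cannot do so if $f \gamma = - \gamma$ for some flopping class. This
is the difficulty addressed in the next section.

\section{Lifts of Minimal Entropy}
\subsection{Twisting around a face}
We begin with a class of lifts of the identity which have zero entropy.
They are the flop--flop functors studied in \cite{DW} and \cite{BB}. The
truncation used in the proof is as in \cite{BB}.

\begin{prop}\label{prop:twist}
Let $\omega \in U$ be rational and $v \in N^1$. Suppose $\omega + \delta
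v$ is ample on $Y$ and $\omega - \delta v$ is ample on $Y'$ for all
small $\delta > 0$. Then
$$\sigma = \Phi_{s_Y}^{Y' \to Y} \circ \Phi_{s_{Y'}}^{Y \to Y'}$$
satisfies $h_0(\sigma) = h_0(\sigma^{-1}) = 0$.
\end{prop}
\begin{proof} The class $\omega$ is nef on $Y$ and defines a small
contraction $g : Y \to Z$. By Kawamata--Viehweg vanishing, $Rg_* \st_Y =
\st_Z$. Every wall separating $Y$ from $Y'$ contains $\omega$, so the
flops along a general segment between the two ample cones take place
over $Z$. Thus there is a contraction $g' : Y' \to Z$, and both factors
of $\sigma$ commute with pushforward to $Z$. As the fibers have
dimension at most one, a complex is killed by $Rg_*$ exactly when its
cohomology sheaves lie in $\N_g$.

The class $B = \omega - \delta v$ is negative on the curves contracted
by $g$ and positive on those contracted by $g'$. Sheaves in $\N_g$ and
$\N_{g'}$ have no cohomology, so their quotients have $\chi \geq 0$ and
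their subsheaves have $\chi \leq 0$. Hence $\N_g \subset \T_B$ and
$\N_{g'} \subset \F_B$. It follows that $\Phi_{s_{Y'}}^{Y \to Y'}$ takes
$\N_g$ onto $\N_{g'}[1]$. By symmetry $\sigma(\N_g) = \N_g[2]$.

Define $A$, $G$ and $|\cdot|_0$ on $Y$ as in section $3.1$. For $N \in
\N_g$ and any integer $k$, the object $\sigma^k N$ is a shift of a sheaf
of class $[N]$ without cohomology. As in Step 1 above, this gives
$|\sigma^k N|_0 \leq 6 A \cdot [N]$. Therefore $|\sigma^k E|_0$ is
bounded in $k$ for every $E \in \D(Y)$ with $Rg_* E = 0$.

Now put $M = Rg_* G \simeq Rg_* \sigma G$. Since $Rg_* Lg^* M = M$ is
bounded, the sheaves $\cH^i(Lg^* M)$ lie in $\N_g$ for $i \ll 0$. So for
$n \gg 0$ the truncation $G' = \tau_{\geq -n} Lg^* M$ still pushes
forward to $M$. The adjunction maps factor through morphisms $G' \to G$
and $G' \to \sigma G$ whose cones are killed by $Rg_*$. Thus the
difference between $|\sigma^{k+1} G|_0$ and $|\sigma^k G|_0$ is bounded,
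and $|\sigma^k G|_0$ grows at most linearly in $|k|$.
\end{proof}

\subsection{The periodic walls}
For the rest of the paper we fix $f \in \Bir(X)$. Let $P \subset N_1$ be
the span of the $f$-periodic flopping classes and choose $p > 0$ such
that $f^p$ is the identity on $P$.

Suppose $\gamma \notin P$ is a flopping class. The walls $f^{-n}
\gamma^\perp$ are distinct, so for $\omega, \omega' \in U$ only finitely
many of them meet the triangle with vertices $\omega$, $f\omega$ and
$\omega'$. Hence the sign of $f^n \omega \cdot \gamma$ is constant for
$n \gg 0$ and independent of $\omega \in U$. Call it $s_\infty(\gamma)$.
It satisfies $s_\infty(f \gamma) = s_\infty(\gamma)$.

The class $\omega_0 = \sum_{i = 0}^{p-1} f^i A$ lies in $U$ and its
restriction to $P$ is $f$-invariant. Let $J$ be the set of flopping
classes in $P$ on which $\omega_0$ vanishes, and let $Q$ be its span. By
Proposition \ref{prop:walls}, $J$ defines a finite hyperplane
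arrangement in $Q^*$, on which $f$ acts with order dividing $p$. For a
chamber $b$ of this arrangement define
$$ s_b(\gamma) = \left\{ \begin{array}{ll}
s_\infty(\gamma) & \hbox{for } \gamma \notin P, \\
\hbox{the sign of } \omega_0 \cdot \gamma & \hbox{for } \gamma \in P
\setminus J, \\
\hbox{the sign of } \gamma \hbox{ on } b & \hbox{for } \gamma \in J.
\end{array} \right. $$
This is an orientation. Indeed, on a finite set it is given by $f^{pn}
(\omega_0 + \delta v)$, where $v|_Q \in b$, $\delta$ is small and $n$ is
large. We have $f s_b = s_{fb}$, so $f^p$ preserves each $s_b$.

For each chamber $c$ choose a model $Y_c$ whose ample cone restricts
into $c$. Such a model is found by perturbing $\omega_0$. Write
$\Phi_b^{c \to c'}$ for $\Phi_{s_b}^{Y_c \to Y_{c'}}$. This functor
depends on $b$ only through its signs on the hyperplanes separating $c$
from $c'$. No wall of $J$ separates $fY_c$ from $Y_{fc}$, so
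$$\Theta_c = \Phi_{s_b}^{fY_c \to Y_{fc}} \circ \iota_f : \D(Y_c) \to
\D(Y_{fc})$$
does not depend on $b$ at all. We omit the subscript when composing
these functors. By (\ref{eq:equiv}) we have
\begin{equation}\label{eq:theta}
\Theta \circ \Phi_b^{c \to c'} \simeq \Phi_{fb}^{fc \to fc'} \circ
\Theta , \qquad \Theta^p \simeq \Phi_{s_b}^{f^p Y_c \to Y_c} \circ
\iota_{f^p} .
\end{equation}
The autoequivalence $\Theta^p$ of $\D(Y_c)$ is thus conjugate to
$\Phi_{f^p, s_b}$, and Theorem \ref{thm:invariant} gives
\begin{equation}\label{eq:power}
h_0(\Theta^p) = p \log \lambda(f) .
\end{equation}

Let $\mathcal{M} \subset Q^* \otimes \C$ be the complement of the
complexified hyperplanes, and let $\Pi$ be its fundamental groupoid with
the real chambers as objects. For adjacent chambers $c$ and $c'$, let
$e(c, c')$ be the path from $c$ to $c'$ which passes their common facet
with imaginary part on the side of $c'$. We recall Salvetti's
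presentation (\cite{Salvetti}, see also \cite{Paris}): $\Pi$ is
generated by the paths $e(c, c')$, subject to the relations that any two
minimal galleries with the same ends have the same product.

Put $\rho(e(c, c')) = \Phi_{c'}^{c \to c'}$. A minimal gallery from $c$
to an arbitrary chamber $c'$ crosses each separating hyperplane once,
towards $c'$. So the product of its functors is $\Phi_{c'}^{c \to c'}$
by Proposition \ref{prop:path}. Therefore $\rho$ extends to a
representation of $\Pi$ by isomorphism classes of equivalences. For the
flops over a single contraction, such representations were constructed
in \cite{Toda1} and \cite{DW}. From (\ref{eq:theta}) we obtain, for
every path $\beta$,
\begin{equation}\label{eq:rho}
\Theta \circ \rho(\beta) \simeq \rho(f \beta) \circ \Theta .
\end{equation}
In particular, $\Theta^p$ commutes with $\rho$ of every loop.

\subsection{Construction of the lift}
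We now choose the path which corrects $\Theta$ to an autoequivalence.

\begin{thm}\label{thm:main}
Let $X$ be a Calabi--Yau threefold and $f \in \Bir(X)$. There is a lift
$\Phi$ of $f$, given by $\iota_f$ followed by flop functors, such that
$$h_0(\Phi) = \log \lambda(f) .$$
Every lift of $f$ has at least this entropy. Moreover, $\lambda(f)$ is
the spectral radius of $\Phi$ on the numerical Grothendieck group.
\end{thm}
\begin{proof} The lower bound is Proposition \ref{prop:lower}.
\\[6pt]
{\it Step 1}: The choice of path.
\\[6pt]
Let $z_1, \ldots, z_r$ be a basis of $Q^* \otimes \C$ consisting of
eigenvectors of $f$. Rescale them so that, for each $\gamma \in J$, the
first non-zero term of $|\gamma(z_1)|, \ldots, |\gamma(z_r)|$ exceeds
the sum of all later terms. Then the torus
$$T = \{ t_1 z_1 + \cdots + t_r z_r : |t_1| = \cdots = |t_r| = 1 \}$$
lies in $\mathcal{M}$. It is preserved by $f$, as the eigenvalues are
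roots of unity.

Put $z = \sum z_j$. Choose a path $\zeta$ in $T$ from $z$ to $fz$, and a
path $\eta$ in $\mathcal{M}$ from a chamber $c_0$ to $z$. Composing
paths from right to left, $\beta = (f\eta)^{-1} \zeta \eta$ goes from
$c_0$ to $fc_0$. Define
$$\Phi_0 = \rho(\beta)^{-1} \circ \Theta \in \Aut \D(Y_{c_0}) ,$$
and let $\Phi$ be its conjugate by any composition of flop functors from
$Y_{c_0}$ to $X$. Then $\Phi$ is $\iota_f$ followed by flop functors, so
it is a lift of $f$. By (\ref{eq:rho}),
$$\Phi_0^p \simeq \rho(\eta^{-1} \ell \eta)^{-1} \circ \Theta^p , \qquad
\ell = (f^{p-1} \zeta) \cdots (f \zeta) \zeta .$$
Here $\ell$ is a loop in $T$. The abelian group $\pi_1(T, z)$ is
generated by the loops
$$\ell_j(u) = (z_1 + \cdots + z_{j-1}) + e^{iu} (z_j + \cdots + z_r) ,
\qquad 0 \leq u \leq 2\pi .$$
Setting $\sigma_j = \rho(\eta^{-1} \ell_j \eta)$, we find integers $n_j$
with
\begin{equation}\label{eq:product}
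\Phi_0^p \simeq \sigma_1^{n_1} \cdots \sigma_r^{n_r} \, \Theta^p ,
\end{equation}
where all the factors commute.
\\[6pt]
{\it Step 2}: The functors $\sigma_j^{\pm 1}$ have zero entropy.
\\[6pt]
Let $J'$ be the set of $\gamma \in J$ which vanish on $z_1, \ldots,
z_{j-1}$. The loop $\ell_j$ has the form $w + e^{iu} w'$, where
$$\gamma(w) = 0 \not= \gamma(w') \hbox{ for } \gamma \in J' , \qquad
|\gamma(w')| < |\gamma(w)| \hbox{ for } \gamma \in J \setminus J' .$$
The pairs $(w, w')$ with these properties form a path connected set,
since $w'$ may be scaled down and complements of complex hyperplanes are
connected. This set contains real pairs. So up to free homotopy we may
assume that $w$ and $w'$ are real.

Let $c$ and $c'$ be the chambers containing $w + w'$ and $w - w'$. They
are separated exactly by the hyperplanes of $J'$, and the real part of
the loop meets no other hyperplane. Traversed backwards, each half of
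the loop passes these hyperplanes with imaginary part on the side of its
end point. It is therefore the path of a minimal gallery. Thus
$\sigma_j^{-1}$ is conjugate to $\Phi_c^{c' \to c} \circ \Phi_{c'}^{c
\to c'}$.

The subspace $J'^\perp \subset N^1$ is rational and contains $\omega_0$.
Choose a rational $\omega \in J'^\perp \cap U$ near $\omega_0$ which has
the same signs as $w$ on $J$ and lies on no wall except those containing
$J'^\perp$. A flopping class in the span of $J'$ belongs to $J'$, so the
walls through $\omega$ are exactly those of $J'$. Choose $v \in N^1$
with $v|_Q = w'$. For all small $\delta > 0$ the classes $\omega +
\delta v$ and $\omega - \delta v$ are ample on models $Y$ and $Y'$, and
they restrict into $c$ and $c'$.

No wall of $J$ separates $Y$ from $Y_c$, or $Y'$ from $Y_{c'}$. So the
equivalences $\Phi_{s_b}^{Y \to Y_c}$ and $\Phi_{s_b}^{Y' \to Y_{c'}}$
do not depend on $b$, and $\sigma_j^{-1}$ is conjugate to
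$\Phi_{s_c}^{Y' \to Y} \circ \Phi_{s_{c'}}^{Y \to Y'}$. The walls
separating $Y$ from $Y'$ are those of $J'$, and on these $s_c = s_Y$ and
$s_{c'} = s_{Y'}$. This functor is therefore the one in Proposition
\ref{prop:twist}, which proves the claim.
\\[6pt]
{\it Step 3}: Conclusion.
\\[6pt]
Entropy is subadditive on commuting functors. By (\ref{eq:product}),
Step 2 and (\ref{eq:power}),
$$p \, h_0(\Phi) = h_0(\Phi_0^p) \leq h_0(\Theta^p) = p \log \lambda(f) .$$
Together with Proposition \ref{prop:lower}, this gives $h_0(\Phi) = \log
\lambda(f)$.

Finally, the real numerical Grothendieck group is filtered by
codimension, with graded pieces $\R$, $N^1$, $N_1$ and $\R$. By Lemma
\ref{lem:basic}, $\Phi$ preserves this filtration. It acts as $f$ on the
two middle pieces and trivially on the other two. The action of $f$ on
$N_1$ is dual to that of $f^{-1}$ on $N^1$, so the spectral radius is
$\lambda(f)$.
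\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bodzenta and A. Bondal, {\it Flops and spherical
functors}, Compos. Math. 158 (2022).

\bibitem{Bridgeland} T. Bridgeland, {\it Flops and derived categories},
Invent. Math. 147 (2002).

\bibitem{BM} M. Brou\'e and J. Michel, {\it Sur certains \'el\'ements
r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig
associ\'ees}, in Finite Reductive Groups, Progr. Math. 141,
Birkh\"auser, 1997.

\bibitem{CO} S. Cantat and K. Oguiso, {\it Birational automorphism
groups and the movable cone theorem for Calabi--Yau manifolds of Wehler
type via universal Coxeter groups}, Amer. J. Math. 137 (2015).

\bibitem{Chen} J.-C. Chen, {\it Flops and equivalences of derived
categories for threefolds with only terminal Gorenstein singularities},
J. Differential Geom. 61 (2002).

\bibitem{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich,
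{\it Dynamical systems and categories}, Contemp. Math. 621 (2014).

\bibitem{DS} T.-C. Dinh and N. Sibony, {\it Une borne sup\'erieure pour
l'entropie topologique d'une application rationnelle}, Ann. of Math. 161
(2005).

\bibitem{DW} W. Donovan and M. Wemyss, {\it Twists and braids for
general 3-fold flops}, J. Eur. Math. Soc. 21 (2019).

\bibitem{Eisenbud} D. Eisenbud, {\it Commutative Algebra with a View
Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Fan} Y.-W. Fan, {\it Entropy of an autoequivalence on
Calabi--Yau manifolds}, Math. Res. Lett. 25 (2018).

\bibitem{HN} X. He and S. Nie, {\it Minimal length elements of finite
Coxeter groups}, Duke Math. J. 161 (2012).

\bibitem{Huybrechts} D. Huybrechts, {\it Fourier--Mukai Transforms in
Algebraic Geometry}, Oxford University Press, 2006.

\bibitem{Kaw1} Y. Kawamata, {\it Crepant blowing-up of 3-dimensional
canonical singularities and its application to degenerations of
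surfaces}, Ann. of Math. 127 (1988).

\bibitem{Kaw2} Y. Kawamata, {\it On the cone of divisors of Calabi--Yau
fiber spaces}, Internat. J. Math. 8 (1997).

\bibitem{KT} K. Kikuta and A. Takahashi, {\it On the categorical entropy
and the topological entropy}, Int. Math. Res. Not. (2019).

\bibitem{Kollar} J. Koll\'ar, {\it Flops}, Nagoya Math. J. 113 (1989).

\bibitem{Oguiso} K. Oguiso, {\it Automorphism groups of Calabi--Yau
manifolds of Picard number 2}, J. Algebraic Geom. 23 (2014).

\bibitem{Orlov} D. Orlov, {\it Remarks on generators and dimensions of
triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem{Ouchi} G. Ouchi, {\it On entropy of spherical twists}, Proc.
Amer. Math. Soc. 148 (2020).

\bibitem{Paris} L. Paris, {\it On the fundamental group of the
complement of a complex hyperplane arrangement}, Adv. Stud. Pure Math.
27 (2000).

\bibitem{Salvetti} M. Salvetti, {\it Topology of the complement of real
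hyperplanes in $\C^N$}, Invent. Math. 88 (1987).

\bibitem{Toda1} Y. Toda, {\it Stability conditions and crepant small
resolutions}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{Toda2} Y. Toda, {\it Birational Calabi--Yau 3-folds and BPS
state counting}, Commun. Number Theory Phys. 2 (2008).

\bibitem{VdB} M. Van den Bergh, {\it Three-dimensional flops and
noncommutative rings}, Duke Math. J. 122 (2004).

\end{thebibliography}

\end{document}
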